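\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\eE{{\mathbb E}}
\def\pP{{\mathbb P}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Sum-Rate Bounds for Function Computation in Collocated Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three bounds of Ma, Ishwar, and Gupta on
the minimum sum-rate for computing a symmetric function of binary
sources in a collocated network. The proof starts from the definition
of a code and needs no auxiliary random variables, cardinality bounds,
or random coding. Both lower bounds come from one family of weights
whose total on a monochromatic rectangle is at most one. A counting
inequality completes the second lower bound and also gives the upper
bound. The single-letter rate region, on which the original proof
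rests, is not used. We prove it separately.
\end{abstract}

\section{Introduction}

A network whose purpose is to evaluate a function need not deliver all
of its data. When the nodes can overhear each other, each may leave
out whatever the earlier broadcasts have made irrelevant. For
symmetric functions of binary sources there are explicit bounds on how
much this can save, however many rounds are allowed. Our aim is to
derive these bounds by elementary means.

Zero-error computation in collocated networks was studied in
\cite{GK}. The block source coding problem with vanishing error
probability was studied by Ma, Ishwar, and Gupta \cite{MIG}, who
characterized the rate region (their Theorem~1) and proved the
sum-rate bounds (their Theorem~2).\footnote{Numbering and comparisons
refer to the arXiv text \cite{MIG}. We have not consulted the journal
version \cite{MIG12}.} Their proof of the bounds uses both directions
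of the characterization. The first lower bound is obtained from the
structure of the auxiliary random variables. The second is deduced
from the first through a lemma on merging intervals, a four-point
Jensen inequality, and a convexity property of the binomial
distribution function. The upper bound compares a stopping time with
negative binomial variables.

In \cite{MI}, the characterization was used to describe the
infinite-message sum-rate by functionals on product distributions. The
average cost of threshold functions was bounded in \cite{KK}. In
communication complexity, weights of total at most one on each
monochromatic rectangle are a classical tool, dual to fractional
covers \cite{KKN,KN}. An entropy form of this duality appears in
\cite{CKLMS}, and a rectangle-size bound on the information revealed by
two-party zero-error protocols is proved from posterior distributions
in \cite{W}.

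In this paper we apply such weights directly to the block codes of
Sec.~\ref{sec:model}. Our main result is the proof of the sum-rate
bounds, at full strength, in Sec.~\ref{sec:sym}. Two observations make
it short. First, the two lower bounds correspond to two choices of the
parameters in a binomial weight, so neither has to be extracted from
the other. Second, one counting inequality (Lemma~\ref{lem:count})
replaces both the analysis of the binomial distribution function and
that of the stopping time. From \cite{MIG} we keep the coding scheme
and the observation that a monochromatic rectangle fixes many ones and
zeros. The rate region is treated in Sec.~\ref{sec:region} and the
Appendix, which a reader interested only in the bounds can skip.

\section{Multiround Codes for Collocated Networks}\label{sec:model}

Logarithms are to base two, $h$ is the binary entropy function, and
$[a,b]$ denotes an interval of integers. Let $X=(X_1,\ldots,X_m)$ have
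independent coordinates and take values in a finite set
$\mathcal X=\mathcal X_1\times\cdots\times\mathcal X_m$. Let
$\mathbf X=(X(1),\ldots,X(n))$ consist of iid copies of $X$. Node-$k$
observes the block $\mathbf X_k=(X_k(1),\ldots,X_k(n))$. A sink, which
observes no source, wants $\mathbf Z=(f(X(i)))_{i=1}^n$, where $f$ is
a function on $\mathcal X$ with range $\mathcal Z$.

\begin{definition}
An $r$-round code consists of $t=mr$ messages and an estimate
$\widehat{\mathbf Z}=g(M^t)\in\mathcal Z^n$, where
$M^j:=(M_1,\ldots,M_j)$. The $j$-th message is
$M_j=e_j(\mathbf X_k,M^{j-1})\in\mathcal M_j$, where $k\in[1,m]$ and
$k\equiv j\pmod m$.
\end{definition}

\begin{definition}\label{def:adm}
A tuple $(R_1,\ldots,R_t)$ is admissible if, for every $\epsilon>0$
and all sufficiently large $n$, some $r$-round code has
$\pP(\widehat{\mathbf Z}\ne\mathbf Z)\le\epsilon$ and
$\log|\mathcal M_j|\le n(R_j+\epsilon)$ for all $j$.
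\end{definition}

The admissible tuples form the rate region $\mathcal R_r$, and
$R_{sum,r}$ is the minimum of $\sum_jR_j$ over $\mathcal R_r$. Since
messages may be null, $R_{sum,r}\le R_{sum,1}$.

A \emph{rectangle} is a Cartesian product with one factor for each
node. A set is \emph{$f$-monochromatic} if $f$ is constant on it. We
need the standard rectangle property of protocols \cite{KN} in the
following form.

\begin{lemma}\label{lem:indep}
The blocks $\mathbf X_1,\ldots,\mathbf X_m$ are conditionally
independent given $M^j$, and also given $(M^j,X(1),\ldots,X(i-1))$.
\end{lemma}
\begin{IEEEproof}
The event $M^j=\mu^j$ is the intersection of the conditions
$e_l(\mathbf X_k,\mu^{l-1})=\mu_l$, where $l\le j$ and
$k\equiv l\pmod m$. Each involves only one block, as does a condition
fixing one source symbol. We are therefore conditioning a product pmf
on a rectangle, which gives a product pmf.
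\end{IEEEproof}

\section{Rate Region}\label{sec:region}

Write $X_{-k}$ for the coordinates of $X$ other than $X_k$.

\begin{theorem}[{\cite[Theorem~1]{MIG}}]\label{thm:region}
A tuple $(R_1,\ldots,R_t)$ is admissible if and only if there are
finite-valued random variables $U^t$ with $H(f(X)|U^t)=0$ such that,
for all $j\in[1,t]$ and $k\equiv j\pmod m$,
\begin{equation}\label{eq:markov}
U_j-(U^{j-1},X_k)-X_{-k}
\end{equation}
is a Markov chain and $R_j\ge I_j:=I(X_k;U_j|U^{j-1})$.
\end{theorem}

The proof, given in the Appendix, uses known techniques. For
achievability, each message selects a block of values of $U_j$ by
rejection sampling, as in \cite{HJMR}. The converse uses the auxiliary
variables of \cite{MIG}, but gets all the rates from one chain-rule
identity and all the Markov chains from Lemma~\ref{lem:indep}. We also
supply the cardinality argument omitted in \cite{MIG}.

\section{Symmetric Functions of Binary Sources}\label{sec:sym}

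\subsection{Weights limit what can remain hidden from the sink}

The first step holds for every function of independent sources.

\begin{lemma}\label{lem:weight}
If $w:\mathcal X\to(0,\infty)$ has total at most one on every
$f$-monochromatic rectangle, then for all $r$,
\[
R_{sum,r}\ge H(X)+\eE\log w(X).
\]
\end{lemma}
\begin{IEEEproof}
For a product pmf $\theta$ on $\mathcal X$, let
\[
G(\theta):=H(\theta)+\sum_x\theta(x)\log w(x).
\]
If $\theta(f\ne z)=0$ for some $z\in\mathcal Z$, then the support
$\mathcal C$ of $\theta$ is an $f$-monochromatic rectangle, and by
concavity of the logarithm,
\[
G(\theta)=\sum_{x\in\mathcal C}\theta(x)\log\frac{w(x)}{\theta(x)}
\le\log\sum_{x\in\mathcal C}w(x)\le0.
\]
Fix $\delta>0$. On the compact set of pairs $(\theta,z)$ with
$G(\theta)\ge\delta$, the ratio $G(\theta)/\theta(f\ne z)$ is thus
continuous, and hence bounded by some $K_\delta\ge0$. Consequently,
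for all product pmfs $\theta$ and all $z\in\mathcal Z$,
\begin{equation}\label{eq:robust}
G(\theta)\le\delta+K_\delta\,\theta(f\ne z).
\end{equation}

Take an admissible tuple and a code as in Definition~\ref{def:adm}.
By Lemma~\ref{lem:indep}, the conditional pmf of $X(i)$ given $M^t$ is
a product pmf. Apply (\ref{eq:robust}) to it with $z=\widehat Z(i)$,
and average over $M^t$:
\[
H(X(i)|M^t)+\eE\log w(X)\le\delta+K_\delta\epsilon.
\]
Therefore
\begin{align*}
\sum_{j=1}^t(R_j+\epsilon)&\ge\frac1nI(\mathbf X;M^t)\\
&\ge H(X)-\frac1n\sum_{i=1}^nH(X(i)|M^t)\\
&\ge H(X)+\eE\log w(X)-\delta-K_\delta\epsilon.
\end{align*}
As $K_\delta$ does not depend on the code, we may let $\epsilon\to0$
and then $\delta\to0$.
\end{IEEEproof}

\emph{Remark:} Lemma~\ref{lem:weight} could also be obtained by
applying \cite[Theorem~1]{MI} to the functional
$\theta\mapsto-\sum_x\theta(x)\log w(x)$. That route depends on the
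rate region, which (\ref{eq:robust}) lets us avoid.

\emph{Example: (Parity)} Every nonempty monochromatic rectangle of the
parity function is a single point. Taking $w\equiv1$ gives
$R_{sum,r}\ge H(X)$, so nothing can be saved.

\subsection{Counting ones and zeros}

For the rest of this section, $X_1,\ldots,X_m$ are iid Bernoulli$(p)$,
with $0<p<1$ and $q:=1-p$. Let $S_k:=X_1+\cdots+X_k$, $S_0:=0$, and
$S:=S_m$. Let $\bar S_k:=k-S_k$ count the zeros. The next lemma is a
one-sided relative of Wald's identity, with monotonicity in place of
the stopping-time hypothesis.

\begin{lemma}\label{lem:count}
Let $N$ be a nonnegative integer-valued function of $X$ which is
nondecreasing in each coordinate. Then
\[
p\sum_{k=1}^m\pP(S_{k-1}<N)\le\eE N.
\]
If $N$ is nonincreasing instead, the same holds with $q$ and
$\bar S_{k-1}$ in place of $p$ and $S_{k-1}$.
\end{lemma}
\begin{IEEEproof}
Changing $X_k$ from $0$ to $1$ cannot destroy the event $S_{k-1}<N$.
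Since $X_k$ is independent of the other coordinates,
\[
p\,\pP(S_{k-1}<N)\le\pP(X_k=1,\ S_{k-1}<N).
\]
The event on the right says that position $k$ holds one of the first
$N$ ones. It occurs for at most $N$ values of $k$, so summing over $k$
proves the first claim. For the second, exchange ones and zeros.
\end{IEEEproof}

\subsection{Bounds on the minimum sum-rate}

A symmetric function has the form $f(X)=f'(S)$. The maximal intervals
on which $f'$ is constant partition $[0,m]$. Denote them by
$[a_v,b_v]$, $v\in[1,v_{\max}]$, and let $P_v:=\pP(S\in[a_v,b_v])$.

\begin{theorem}[{\cite[Theorem~2]{MIG}}]\label{thm:main}
For every symmetric $f$, every $p\in(0,1)$, and every $r\ge1$,

\noindent(i)
\begin{multline*}
R_{sum,r}\ge mh(p)\\
-\sum_{v:\,a_v\ne b_v}(b_v-a_v)\,
h\!\left(\frac{\eE(S|S\in[a_v,b_v])-a_v}{b_v-a_v}\right)P_v,
\end{multline*}
(ii)\quad$\displaystyle R_{sum,r}\ge mh(p)\max_v
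\big[\pP(S\le b_v)\,\pP(S>b_v)\big]$,

\medskip
\noindent(iii)\quad$\displaystyle R_{sum,r}\le h(p)\sum_v
\left(\frac{a_v}{p}+\frac{m-b_v}{1-p}\right)P_v$.
\end{theorem}

\medskip
Throughout the proof, $[A,B]$ is the interval $[a_v,b_v]$ which
contains $S$. Both $A$ and $B$ are nondecreasing functions of $S$.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main} (i):}
Choose any numbers $\tau_v\in(0,1)$. For an input $x$ with sum
$s\in[a_v,b_v]$, set
\begin{equation}\label{eq:w}
w(x):=\tau_v^{\,s-a_v}(1-\tau_v)^{b_v-s}.
\end{equation}
The sums attained on a nonempty rectangle are consecutive integers. If
the rectangle is $f$-monochromatic, they therefore lie in one interval
$[a_v,b_v]$, so the rectangle fixes at least $a_v$ ones and $m-b_v$
zeros. Enlarge it until it fixes exactly that many. On the enlarged
rectangle, (\ref{eq:w}) is the iid Bernoulli$(\tau_v)$ pmf of the
$b_v-a_v$ free coordinates, and has total one. Thus
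Lemma~\ref{lem:weight} applies for every choice of the $\tau_v$.

Intervals with $a_v=b_v$ have $w=1$ and contribute nothing to
$\eE\log w(X)$. For the others, take
\[
\tau_v=\frac{\eE(S|S\in[a_v,b_v])-a_v}{b_v-a_v},
\]
which is in $(0,1)$ because every value of $S$ has positive
probability. Given $S\in[a_v,b_v]$, the exponents in (\ref{eq:w}) have
means $(b_v-a_v)\tau_v$ and $(b_v-a_v)(1-\tau_v)$. The interval thus
contributes $-(b_v-a_v)h(\tau_v)P_v$ to $\eE\log w(X)$. Since
$H(X)=mh(p)$, this proves (i).\hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main} (ii):}
Take instead $\tau_v=p$ for all $v$, so that $w(X)=p^{S-A}q^{B-S}$.
Since $H(X)=-\eE\log(p^Sq^{m-S})$, Lemma~\ref{lem:weight} gives
\begin{equation}\label{eq:linear}
R_{sum,r}\ge\eE(A)\log\frac1p+\eE(m-B)\log\frac1q.
\end{equation}
Fix $b=b_v$. We have $S_{k-1}\le S$ and $\bar S_{k-1}\le m-S$. Hence
Lemma~\ref{lem:count}, with the constants $N=b+1$ for ones and $N=m-b$
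for zeros, gives
\[
mp\,\pP(S\le b)\le b+1,\qquad mq\,\pP(S>b)\le m-b.
\]
Now $A\ge b+1$ when $S>b$, and $B\le b$ when $S\le b$. With
$c:=\pP(S\le b)\,\pP(S>b)$, it follows that
\begin{align*}
\eE(A)&\ge(b+1)\,\pP(S>b)\ge mpc,\\
\eE(m-B)&\ge(m-b)\,\pP(S\le b)\ge mqc.
\end{align*}
Substituting in (\ref{eq:linear}) yields
$R_{sum,r}\ge mh(p)c$.\hfill$\blacksquare$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main} (iii):}
Call a sample \emph{open at $k$} if its first $k-1$ bits do not
determine $f$, and let $\rho_k$ be the probability of this event. In a
single round, node-$k$ reports the string $Y_k$ of its bits in the
samples which are open at $k$. Such samples were open at all earlier
nodes, so by induction every listener knows which they are. At the end,
the reported bits of each sample determine its function value.

To compress $Y_k$, let $\pi(y)$ denote the iid Bernoulli$(p)$
probability of a string $y$, and fix $\epsilon>0$. Among strings of the
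known length of $Y_k$, at most $2^{n(\rho_kh(p)+\epsilon)}$ satisfy
$-\log\pi(y)\le n(\rho_kh(p)+\epsilon)$. Node-$k$ sends the index of
$Y_k$ in this list, or an arbitrary index if it is absent. Being open
at $k$ is independent of the $k$-th bit, so $-\log\pi(Y_k)$ is a sum of
$n$ iid terms of mean $\rho_kh(p)$. By the law of large numbers, all
$m$ strings are in their lists with probability tending to one. Hence
$R_{sum,r}\le h(p)\sum_k\rho_k$.

If the first $k-1$ bits contain at least $A$ ones and $m-B$ zeros,
every completion has its sum in $[A,B]$, so the sample is not open at
$k$. Applying Lemma~\ref{lem:count} with $N=A$ for ones and $N=m-B$
for zeros, we obtain
\begin{align*}
\sum_{k=1}^m\rho_k
&\le\sum_{k=1}^m\big[\pP(S_{k-1}<A)+\pP(\bar S_{k-1}<m-B)\big]\\
&\le\frac{\eE(A)}{p}+\frac{\eE(m-B)}{q}.
\end{align*}
The last expression is the sum in (iii).\hfill$\blacksquare$

\medskip
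\emph{Remark:} The $\tau_v$ chosen in (i) maximize $\eE\log w(X)$ over
the family (\ref{eq:w}). This recovers the observation in \cite{MIG}
that (i) is always at least as strong as (ii).

\section{Concluding Remarks}

The sum-rate bounds for symmetric functions follow from the rectangle
property, a binomial weight, and a count of ones and zeros. The lower
bounds use only the error probability of individual samples, so they
remain valid when just the average per-sample error probability is
required to vanish. Lemma~\ref{lem:weight} holds for all finite
alphabets, and it would be interesting to find good weights for
symmetric functions of nonbinary sources.

\appendix[Proof of Theorem~\ref{thm:region}]

\emph{Achievability:}
Let $P$ be the pmf of $n$ iid copies of $(X,U^t)$. Fix $\delta>0$ and
put
\[
L_j:=\frac{P(\mathbf u_j|\mathbf x_k,\mathbf u^{j-1})}
{P(\mathbf u_j|\mathbf u^{j-1})},\qquad K_j:=2^{n(I_j+\delta)}.
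\]
For each $j$ and each possible history $\mathbf u^{j-1}$,
independently draw a public list of $\lceil nK_j\rceil$ iid candidates
from $P(\cdot|\mathbf u^{j-1})$. Node-$k$ scans the list for the
current history, accepting each candidate independently with
probability $\min\{1,L_j/K_j\}$. It broadcasts the position of the
first accepted candidate, which becomes $\mathbf u_j$. If none is
accepted, or $L_j$ is undefined, it broadcasts position~1.

Each trial succeeds with probability at most $1/K_j$. Given the
sources and the history, a value $\mathbf u_j$ with $L_j\le K_j$ is
therefore selected with probability at least
\begin{multline*}
\sum_{l=0}^{\lceil nK_j\rceil-1}\Big(1-\frac1{K_j}\Big)^l\,
\frac{P(\mathbf u_j|\mathbf x_k,\mathbf u^{j-1})}{K_j}\\
\ge(1-e^{-n})P(\mathbf u_j|\mathbf x_k,\mathbf u^{j-1}).
\end{multline*}
By (\ref{eq:markov}), each $(\mathbf x,\mathbf u^t)$ in the support of
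$P$ with $L_j\le K_j$ for all $j$ then occurs with probability at
least $(1-e^{-n})^tP(\mathbf x,\mathbf u^t)$. Under $P$, $\log L_j$ is
a sum of $n$ iid terms of mean $I_j$, so the total probability of
these outcomes tends to one. On them, the sink recovers $\mathbf Z$
from $\mathbf u^t$, because $H(f(X)|U^t)=0$. Fixing the lists and the
acceptance randomness at values no worse than average gives
deterministic codes with vanishing error and rates tending to
$I_j+\delta$. As $\delta$ is arbitrary, every tuple with $R_j\ge I_j$
is admissible.

\emph{Converse:}
Take a code as in Definition~\ref{def:adm}. Let $Q$ be uniform on
$[1,n]$ and independent of $\mathbf X$. Put
\[
X:=X(Q),\qquad W:=(Q,X(1),\ldots,X(Q-1)),
\]
$U_1:=(W,M_1)$, and $U_j:=M_j$ for $j\ge2$. Then $X$ has the source
pmf and is independent of $W$. Given $(W,M^{j-1})$, the pair
$(X_k,M_j)$ is a function of $\mathbf X_k$, and so is independent of
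$X_{-k}$ by Lemma~\ref{lem:indep}. These two independence statements
give (\ref{eq:markov}). With the chain rule they also give
\[
I_j=I(X;M_j|W,M^{j-1})=\frac1nI(\mathbf X;M_j|M^{j-1})
\le R_j+\epsilon.
\]
Let $\eta$ be the least error probability in guessing $f(X)$ from
$U^t$. The guess $\widehat Z(Q)$ shows that $\eta\le\epsilon$.

\emph{Cardinality bounds:}
For $j=1,\ldots,t$ in turn and for each history $u^{j-1}$, we reweight
the values of $U_j$, keeping the conditional pmf of
$(X,U_{j+1},\ldots,U_t)$ given each $u^j$. Attach to the value $u_j$
the vector consisting of the pmf of $X$ given $u^j$, the entropies
$H(X|U^l,U^j=u^j)$ for $l\in[j,t]$, and the least probability of
error in guessing $f(X)$ from $U^t$ given $u^j$. By Carath\'eodory's
theorem, weights on at most $D:=|\mathcal X|+t+2$ values reproduce the
mean of this vector.

This preserves the pmf of $(X,U^{j-1})$, every $H(X|U^l)$, and $\eta$.
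It multiplies $\pP(U_j=u_j|x,u^{j-1})$ by a factor which does not
depend on $x$, and leaves the other transition probabilities
unchanged. So (\ref{eq:markov}) is preserved, and hence so is every
$I_l=H(X|U^{l-1})-H(X|U^l)$. After relabeling values separately for
each history, every $U_j$ takes values in $[1,D]$.

\emph{Taking limits:}
The pmfs on $\mathcal X\times[1,D]^t$ which have the source marginal
and satisfy (\ref{eq:markov}) form a compact set, on which $\eta$ and
the $I_j$ are continuous. A limit point as $\epsilon\to0$ has
$I_j\le R_j$ for all $j$ and $\eta=0$, that is,
$H(f(X)|U^t)=0$.\hfill$\blacksquare$

\end{document}
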